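\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{A short proof that the Aleshin-type automata generate free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M.~Vorobets and Y.~Vorobets proved that the states of any disjoint union of
distinct Aleshin-type automata freely generate a free group. We give a
self-contained proof in about two pages. A single induction on stabilizers
of paths in the Cayley tree treats Aleshin's three-state automaton, the
larger automata and their unions together. The method also applies to
automata of the same shape not covered by the earlier results.
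\end{abstract}

\section{Introduction}

For $n\ge1$, the \emph{Aleshin-type automaton} $A^{(n)}$ has alphabet
$\{0,1\}=\Z/2$ and the set of $2n+1$ states
$Q_n=\{a_n,b_n,c_n,q_{n,1},\dots,q_{n,2n-2}\}$. With the index $n$ omitted,
the states act on binary words by
\begin{gather*}
a(0v)=1\,c(v),\qquad a(1v)=0\,b(v),\qquad
b(0v)=1\,b(v),\qquad b(1v)=0\,c(v),\\
q_i(xv)=x\,q_{i+1}(v)\quad(0\le i\le 2n-2),\qquad
\text{where } q_0=c,\ q_{2n-1}=a.
\end{gather*}
The main theorem of \cite{VV2} (Theorem 1.3 there, which contains Theorems
1.1 and 1.2) is the following.

\begin{theorem}[M.~Vorobets and Y.~Vorobets]\label{main}
For every nonempty set $N$ of positive integers, the transformations defined
by the states in $Q=\bigsqcup_{n\in N}Q_n$ freely generate a free group.
\end{theorem}

\paragraph{Previous proofs.}
Aleshin \cite{A} introduced $A^{(1)}$ and $A^{(2)}$, but his freeness
argument was incomplete. The simplest proof of Theorem~\ref{main} that I know
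of shows that the group of the dual automaton is transitive on the reduced
words of each ``pattern''. It has three stages.
\begin{enumerate}
\item Transitivity for $A^{(1)}$ is proved in \cite{VV1} by a case analysis
of patterns. Bartholdi and Silva \cite[\S2.8]{BS} give a condensed account.
\item This is transferred to $A^{(n)}$ by a second induction
\cite[\S4]{VV2}.
\item It is transferred to unions by a third \cite[\S5]{VV2}. Here a reduced
word may become reducible when its indices are forgotten. This requires a
further case analysis, involving divisibility among the numbers $2n-1$.
\end{enumerate}
Steinberg, Vorobets and Vorobets \cite{SVV} treat a related family with an
even number of states. Savchuk and Vorobets \cite{SV} give simpler proofs for
certain free products of groups of order two, and note that their technique
does not give the corresponding free groups.

\paragraph{What is new.}
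We replace all three stages by one induction, using a stronger hypothesis:
\emph{the stabilizer of a path in the Cayley tree induces the full symmetric
group on its continuations of each type} (Proposition~\ref{sym}). The
inductive step is the same for every pattern and every $N$. It rests on the
following fact.
\begin{quote}
$(*)$ Let $L,R$ be finite sets. If $H\le\Sym(L)\times\Sym(R)$ projects onto
both factors and contains $(\sigma,1)$ or $(1,\sigma)$ for a transposition
$\sigma$, then $H=\Sym(L)\times\Sym(R)$.
\end{quote}
Indeed, the $H$-conjugates of that element generate one factor, and $H$
projects onto the other.

Section~\ref{proof} is the complete proof of Theorem~\ref{main}. It quotes no
result about automata, not even the three-state case. Section~\ref{cor}
recovers the other main results of \cite{VV2}. Section~\ref{more} gives an
extension which, to my knowledge, is new.

\paragraph{What is borrowed.}
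The strategy of proving transitivity on patterns, the involution $\theta$,
and the computation in Lemma~\ref{gens} come from \cite{VV1,VV2}. Words fixed
by $\theta$, and the idea of working at both ends of a word, occur in the
three-state proof \cite{VV1,BS}. The Cayley tree viewpoint goes back to
\cite{MNS,GM}. The use of path stabilizers is in the tradition of Tutte
\cite{T} and Burger--Mozes \cite{BM}.

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{The dual action on the Cayley tree}\label{setup}

A relation involves finitely many states, so assume that $N$ is finite. Let
$F$ be the free group on $Q$. It acts on binary words on the right,
$v\mapsto v^w$. We must show that the kernel $K$ of this action is trivial.

Let $\chi\colon F\to\Z/2$ be the homomorphism equal to $1$ on all $a_n,b_n$
and to $0$ on the other states. Call $\chi(g)$ the \emph{parity} of $g$. We
regard permutations of $Q$ as automorphisms of $F$, and compose maps
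$F\to F$ from right to left. Put
\[
s=\prod_{n\in N}(a_n\ b_n),\qquad
r=\prod_{n\in N}(a_n\ c_n\ q_{n,1}\ \dots\ q_{n,2n-2}).
\]
The definition of the automaton becomes
\begin{equation}\label{aut}
(xv)^q=(x+\chi(q))\,v^{\,rs^x(q)}\qquad(q\in Q,\ x\in\Z/2).
\end{equation}

Let $T$ be the Cayley tree of $F$, with an edge labelled $q$ from $g$ to
$gq$ for $g\in F$, $q\in Q$. \emph{Paths} in $T$ are always without
backtracking. The sets $Q_n$ and $Q_n^{-1}$ are called \emph{types}. The type
of a step from $g$ to $gy$ is the one containing $y$. The \emph{pattern} of a
path is the sequence of the types of its steps.

For all $n$, interchange the labels $a_n,b_n$ on the edges leaving odd
vertices. These are exactly the edges labelled $a_n,b_n$ that enter even
vertices, so every vertex still has one outgoing and one incoming edge with
each label. Reading the new labels along paths from $1$ therefore defines an
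automorphism $\theta$ of the tree $T$. Explicitly, $\theta(1)=1$ and
\begin{equation}\label{theta}
\theta(gq)=\theta(g)\,s^{\chi(g)}(q),\qquad
\theta(gq^{-1})=\theta(g)\,s^{\chi(g)+1}(q^{-1})\qquad(g\in F,\ q\in Q).
\end{equation}
By induction on word length, $\chi\theta=\chi$, $\theta^2=1$, and $\theta$
commutes with every permutation of $Q$ that preserves $\chi$ and commutes
with $s$. The maps $D_x=rs^x\theta$, $x\in\Z/2$, satisfy
\begin{equation}\label{dual}
D_x(gw)=D_x(g)\,D_{x+\chi(g)}(w),\qquad
(xv)^w=(x+\chi(w))\,v^{D_x(w)}\qquad(g,w\in F).
\end{equation}
The first identity follows from \eqref{theta}. The second is \eqref{aut} when
$w=q$. For $w=q^{-1}$ it follows by inverting \eqref{aut}, since
$s^{\chi(q)}(q)=s(q)$. It passes to products by the first identity.

Thus $\Gamma=\langle D_0,D_1\rangle$ is the group of the dual automaton. Let
$\Lambda$ be the group of automorphisms of $T$ generated by $\Gamma$ and the
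left translations by $F$. It preserves patterns.

\begin{lemma}\label{cosets}
All elements of $K$ are even, and $\Lambda$ permutes the cosets $gK$.
\end{lemma}

\begin{proof}
By \eqref{dual}, $\chi(K)=0$ and $D_x(K)\subseteq K$. Since $D_x$ permutes
the finitely many elements of each length, $D_x(K)=K$. Hence
$D_x(gK)=D_x(g)K$ by \eqref{dual}. Translations also permute the cosets.
\end{proof}

\subsection{Two facts about $\theta$}

\begin{lemma}\label{gens}
The group $\Gamma$ contains $\theta$, $r$ and $s$, and hence also
\[
t=rsr^{-1}=\prod_{n\in N}(b_n\ c_n),\qquad
z=stsr=\prod_{n\in N}(c_n\ q_{n,1}\ \dots\ q_{n,2n-2}).
\]
\end{lemma}

\begin{proof}
It contains $D_0^{-1}D_1=s$, $D_1D_0^{-1}=t$ and $stsD_0=z\theta$. The
permutation $z$ has odd order $d$ and commutes with $\theta$. So $\Gamma$
contains $(z\theta)^d=\theta$ and $D_0\theta=r$.
\end{proof}

\begin{lemma}\label{fixed}
For every nonempty pattern, $\theta$ fixes pointwise two paths with that
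pattern: one whose ends have equal parity, and one whose ends have opposite
parity.
\end{lemma}

\begin{proof}
Start at the even vertex $1$ or at an odd vertex $a_m$; both are fixed by
$\theta$. Follow the pattern, choosing each step from this table.
\[
\begin{array}{c|cc}
 &\text{type }Q_n&\text{type }Q_n^{-1}\\ \hline
\text{from an even vertex}&a_n&c_n^{-1}\\
\text{from an odd vertex}&c_n&b_n^{-1}
\end{array}
\]
By \eqref{theta}, each step leads from a fixed vertex to a fixed vertex.
Positive steps arrive at odd vertices and negative steps at even ones. So at
a change of sign, either $b^{-1}$ follows $a$ or $c$, or $a$ follows $b^{-1}$
or $c^{-1}$, and there is no backtracking. The parity of the last vertex
depends only on the pattern, while that of the first was chosen freely.
\end{proof}

\subsection{The induction}

For a path $u$ ending at $g$ and a type $Y$, let $C_Y(u)$ be the set of
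vertices $gy$, $y\in Y$, that are not on $u$. Let $\Lambda_u$ be the
pointwise stabilizer of $u$ in $\Lambda$.

\begin{proposition}\label{sym}
For every path $u$ and every type $Y$, the group $\Lambda_u$ induces the full
symmetric group on $C_Y(u)$. Consequently, $\Lambda$ is transitive on the
paths with any given pattern.
\end{proposition}

\begin{proof}
Let $(S_k)$ be the first assertion for paths of length $k$. Note that
$(S_0),\dots,(S_{k-1})$ imply transitivity for patterns of length $k$: match
the initial vertices by a translation, and then match the steps one at a
time.

\smallskip\noindent\emph{Length $0$.}
Translate $u$ to the vertex $1$. On $Q_n$, the conjugates $r^jsr^{-j}$ induce
all transpositions involving $b_n$. So they generate the full symmetric group
on each type.

\smallskip\noindent\emph{Length $1$.}
Let $Y=Q_n^{\eps}$, $\eps=\pm1$. We may assume that $u$ ends at $1$ and, by
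$(S_0)$, starts at some $y=a_m^{\pm1}$. Then $t,z\in\Lambda_u$, and on $Y$
the conjugates $z^jtz^{-j}$ generate $\Sym(Y\setminus\{a_n^\eps\})$. If
$y=a_n^\eps$, we are done. Otherwise $C_Y(u)=Y$, and to get all of $\Sym(Y)$
we need just one element of $\Gamma$ that fixes $y$ and moves $a_n^\eps$. If
$y=a_m^{-\eps}$, one of $\theta$ and $s\theta$ does this. If $y=a_m^{\eps}$,
take $r^{2m}$ when $m<n$, and $r^{-2n}sr^{2n}$ when $m>n$.

\smallskip\noindent\emph{Inductive step.}
Assume $(S_0),\dots,(S_k)$, where $k\ge1$. Let $u$ be a path of length $k$,
let $\bar u$ be its reverse, and let $X,Y$ be types. Put $L=C_X(\bar u)$ and
$R=C_Y(u)$. We claim that the group $H$ induced by $\Lambda_u$ on
$L\sqcup R$ is all of $\Sym(L)\times\Sym(R)$. This gives $(S_{k+1})$, since
every path of length $k+1$ consists of a vertex of such an $L$ followed by
such a $u$.

By transitivity, we may replace $u$ by either of the two paths that
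Lemma~\ref{fixed} gives for its pattern. Then $\theta\in\Lambda_u$. By
\eqref{theta}, $\theta$ acts on each of $L$ and $R$ either trivially or as a
single transposition, and changing the parity of the corresponding end of $u$
switches these two alternatives. So for one of the two paths, $\theta$ is
trivial on one of $L,R$ and a transposition on the other. By $(S_k)$, $H$
projects onto both factors. Now $(*)$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $1\ne w\in K$. The ends of the path from $1$ to $w$ lie in one
coset of $K$. By Proposition~\ref{sym} and Lemma~\ref{cosets}, the ends of
every path with the same pattern lie in one coset of $K$, and so have equal
parity. This contradicts Lemma~\ref{fixed}.
\end{proof}

\section{Bellaterra-type automata and dual orbits}\label{cor}

Let $h$ be the transformation that complements every letter of a binary word.
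It is the only state of the automaton $B^{(0)}$ of \cite{VV2}. For $n\ge1$,
the \emph{Bellaterra-type automaton} $B^{(n)}$ is $A^{(n)}$ with all outputs
complemented. Its states act as $B_q=qh$ (first $q$, then $h$). We identify
$F$ with its group of transformations.

\begin{corollary}\label{bell}
The transformations $h$ and $B_q$, $q\in Q$, are involutions and generate the
free product of the corresponding groups of order two. Its subgroup of
elements of even length is $F$.
\end{corollary}

\begin{proof}
Since $s^{\chi(q)+1}(q)=q$, formula \eqref{aut} gives
$(xv)^{B_q^2}=x\,v^{B_p^2}$ with $p=rs^x(q)$. So all $B_q^2$ are trivial, by
induction on the length of the input. In the abstract free product, the
even-length subgroup is generated by the products $B_qh$. These map to the
free basis $Q$, so this subgroup maps isomorphically onto $F$. A relation of
odd length would put the involution $h$ in the torsion-free group $F$.
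\end{proof}

Passing to subsets of the generators gives Theorems 1.4--1.6 of \cite{VV2};
the case of $B^{(1)}$ is due to Muntyan and Savchuk (see \cite{N}).
Propositions 1.11 and 1.12 of \cite{VV2} follow too: $F$ has index two in the
free product, and it meets $\langle B_q:q\in Q\rangle$ in the even-length
subgroup of that group, which is free of rank $|Q|-1$.

The orbits of the dual group can also be read off. By the first identity in
\eqref{dual}, every element of $\Lambda$ is an element of $\Gamma$ followed
by a translation. So $\Gamma$ is the stabilizer of $1$ in $\Lambda$, and by
Proposition~\ref{sym} it is transitive on the reduced words of each pattern.
This gives Propositions 1.8 and 5.5 of \cite{VV2}. Propositions 1.9 and 1.10
are the case of alternating signs: by \eqref{theta}, the substitution
$y_1y_2y_3\cdots\mapsto y_1y_2^{-1}y_3\cdots$ carries the dual action of
$B^{(n)}$ on words without double letters to the action of $\Gamma$.

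\section{An extension}\label{more}

The odd number of states was used only in Lemma~\ref{gens}. For a single
automaton with at least six states it can be dispensed with, and the outputs
along the route from $c$ to $a$ can be almost arbitrary. Let
\[
Q=\{a,b,q_0,\dots,q_\ell\},\qquad c=q_0,\qquad s=(a\ b),\qquad
r=(a\ q_0\ \dots\ q_\ell).
\]
Choose any $\chi\colon Q\to\Z/2$ with $\chi(a)=\chi(b)=1$, and define an
automaton by \eqref{aut}.

\begin{theorem}\label{ext}
Suppose that $|Q|\ge6$ and that the set of even states is neither empty nor
$\{q_0,q_\ell\}$. Then the states freely generate a free group, and the
conclusion of Corollary~\ref{bell} holds.
\end{theorem}

In particular, the analogues of $A^{(n)}$ with $6,8,10,\dots$ states generate
free groups. It is conjectured in \cite{SV} that the $B_q$ generate the free
product of $|Q|$ groups of order two whenever some state is even. The main
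theorems of \cite{SV} prove this when $|Q|\ge4$ and both $q_0$ and $q_\ell$
are even. Together with that result, Theorem~\ref{ext} confirms the
conjecture for $|Q|\ge6$.

\begin{proof}
Section~\ref{setup} applies unchanged, with the two types $Q$ and $Q^{-1}$.
The first sentence of the proof of Lemma~\ref{gens} shows that $\Gamma$
contains $\alpha=(a\ c)$ and $z\theta$, where $z=(q_0\ \dots\ q_\ell)$. We
construct a substitute for $\theta$.
\begin{itemize}
\item If some $e\in\{q_1,\dots,q_{\ell-1}\}$ is even, put $\phi=\theta$,
$\psi=\chi$ and $p=q_\ell$.
\item Otherwise exactly one of $q_0,q_\ell$ is even. Put
$\phi=z^{-1}\theta z\theta$, $\psi=\chi+\chi z$, $p=q_{\ell-1}$ and
$e=q_\ell$.
\end{itemize}
In both cases $\psi(e)\ne\psi(b)$, and \eqref{theta} gives $\phi(b)=b$ and
$\phi(gy)=\phi(g)\,s^{\psi(g)+\delta}(y)$, where $\delta$ depends only on the
type of $y$. The element $\beta=\phi^{-1}(a\ p)\phi$ lies in $\Gamma$, since
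it equals $(z\theta)^{-j}\alpha(z\theta)^j$ with $j=1$ or $j=2$ respectively.

Choose a sixth state $f\notin\{a,b,c,p,e\}$. Given a nonempty pattern with
first type $Q^\eps$, follow it from $1$ using the letters $e^\eps$ and
$f^{-\eps}$. Form a second path with the same letters, except that its first
step goes from $1$ to $b$ if $\eps=1$, and from $b$ to $1$ if $\eps=-1$. The
labels of these two paths have different values of $\psi$.

Every vertex $g$ of either path is fixed by $\phi$, $\alpha$ and $(a\ p)$. On
the neighbours of $g$ of a given type, $\alpha\beta$ acts as $(a\ c)(a\ p)$
if $\psi(g)+\delta=0$, and as $(a\ c)(b\ p)$ otherwise. These permutations
have orders $3$ and $2$. Hence, for any types $X,Y$, one of the two paths has
the following property, with $L$ and $R$ as in Proposition~\ref{sym}:
\begin{quote}
$(**)$ the square or the cube of $\alpha\beta$ is trivial on $R$ but not on
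$L$.
\end{quote}
The path of length $0$ at $1$ also has this property when $X\ne Y$.

Now we prove $(S_k)$ by induction. Statement $(S_0)$ holds because $D_0,D_1$
induce $r$ and $rs$, in some order, on each type. In the step from $k$ to
$k+1$, the case $k=0$, $X=Y$ is immediate from $(S_0)$. In all other cases,
transitivity lets us assume that $u$ satisfies $(**)$. By $(S_k)$, the kernel
of the action of $\Lambda_u$ on $R$ then induces a nontrivial normal subgroup
of $\Sym(L)$, so it is transitive on $L$. Therefore the stabilizer in
$\Lambda_u$ of any point of $L$ induces the same group on $R$ as $\Lambda_u$
does, namely $\Sym(R)$. This proves $(S_{k+1})$.

Finally, every nonempty pattern is followed by an odd reduced word. Indeed,
let $q$ be an even state, and choose reduced words $b^\eps w$ and $q^\eps w$
with that pattern, where $w$ avoids $b^{\pm1}$ and $q^{\pm1}$. One of them is
odd. As in the proof of Theorem~\ref{main}, this forces $K=1$. The proof of
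Corollary~\ref{bell} is unchanged.
\end{proof}

\end{document}
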